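# A short proof of Gaussian fluctuations for the Landau–Lifshitz Navier–Stokes equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotitsas, Romito, Yang and Zhu showed that the regularised stationary Landau–Lifshitz Navier–Stokes equation converges to a stochastic heat equation with enhanced viscosity. The scaling is diffusive for $d\ge3$ and weakly coupled for $d=2$. We give a short, self-contained proof for every coupling constant, including the value of the viscosity for $d=2$ and its expansion for $d\ge3$. The proof needs no diagram expansion, no off-diagonal estimates and no correctors for quadratic observables.

## 1. The result

Let $\mathbb T^d=(\mathbb R/\mathbb Z)^d$. Let $H$ be the space of real, mean-zero, divergence-free $L^2$ vector fields on $\mathbb T^d$, and let $\mu$ be the law of white noise on $H$. Write $\Pi$ for the Leray projection and $P_N$ for the projection onto Fourier modes of Euclidean length $|k|\le N$. For real $N\ge3$, consider

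$$
\partial_tu^N=\Delta u^N-\lambda_NP_N\Pi\operatorname{div}(P_Nu^N\otimes P_Nu^N)+\sqrt2(-\Delta)^{1/2}\Pi\xi,\qquad u_0^N\sim\mu. \tag{1}
$$

Here $\xi$ is space-time white noise, $\lambda_N=\lambda/\sqrt{\log N}$ if $d=2$, and $\lambda_N=\lambda N^{1-d/2}$ if $d\ge3$.

**Theorem.** *Let $d\ge2$ and $\lambda>0$. There is $D=D(d,\lambda)>0$ such that, for every $\tau>0$, $u^N$ converges in law in $C([0,\tau],\mathcal S'(\mathbb T^d,\mathbb R^d))$ to the stationary solution of*

$$
\partial_tu=(1+D)\Delta u+\sqrt{2(1+D)}\,(-\Delta)^{1/2}\Pi\xi,\qquad u_0\sim\mu. \tag{2}
$$

*The convergence also holds in $C([0,\tau],H^{-\alpha})$ for every $\alpha>d/2+1$.*

*(a) If $d=2$, then $D=\sqrt{1+\lambda^2/(8\pi)}-1$.*

*(b) If $d\ge3$, there is a nonzero finite measure $\sigma$ on $\mathbb R$, depending only on $d$, such that*

$$
D=\int\frac{\lambda^2}{1+\lambda^2s^2}\,\sigma(ds). \tag{3}
$$

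*For every $m\ge1$,*

$$
D=\sum_{l=1}^mf_l\lambda^{2l}+R_m,\qquad |f_l|\le l!\,C^l,\qquad |R_m|\le(m+1)!\,C^{m+1}\lambda^{2m+2},
$$

*where $f_l$ and $C$ do not depend on $\lambda$. The numbers $f_l$ and $R_m$ are given by (15), or equivalently by (17).*

### Previous results

Apart from (3) and the Sobolev topology, this is Theorem 1.1 of Kotitsas, Romito, Yang and Zhu [KRYZ]. Theirs is the only earlier proof of the full statement that I know. Tightness and non-triviality are due to Cannizzaro and Kiedrowski [CK] for $d=2$, and to Jin and Perkowski [JP] for $d\ge3$. The latter authors also note that the method of [CET] gives the two-dimensional limit.

The proof in [KRYZ] adapts the treatment of the Burgers equation by Cannizzaro, Gubinelli and Toninelli [CGT], and refers to it for several steps. It solves truncated resolvent equations for linear and quadratic observables. For $d\ge3$ it expands them into diagrams, follows the Leray projections through each diagram, and proves uniform integrability with auxiliary operators. For $d=2$ it uses a replacement lemma with diagonal and off-diagonal parts. Resolvent methods for the two-dimensional Burgers equation at strong coupling are developed in [CMT, CKM].

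The theorem in [KRYZ] is stated for the ball cutoff used in (1). Section 2.3 of that paper switches to a cube when $d\ge3$, although its later rotation argument requires the ball. In Section 6 we also treat the cube, and show that its limiting viscosity is not scalar for small $\lambda$.

### What is new

The simplification has three parts.

1. **Only linear observables need correctors** (Section 3). We choose correctors that depend only on high Fourier modes. The density of their quadratic variation then has the same property, so it averages out in time.
2. **For $d=2$, the relevant operator is exactly diagonal** (Section 4). We keep only those interactions that create two momenta larger than all others present. There are then no off-diagonal terms.
3. **For $d\ge3$, one cell problem replaces the diagrams** (Section 5). It is posed in continuous momentum space, where rotation invariance is exact. We sample a continuous approximate solution on the lattice and apply the generator once. Positivity of $D$, formula (3) and the expansion follow from the spectral theorem.

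Several ingredients are borrowed ideas, which we reprove in the form needed. Correctors and graded sector bounds come from [LY, KLO, CGT], and the Itô trick from [GJ]. The proof of Lemma 4 is that of [HTV]. The scale-dependent viscosity goes back to [FNS, CET, CGT], and frequency splittings of the generator appear in [GP, CMT, CKM]. Formula (3) is analogous to the formula of [AM] for passive advection.

Beyond this we use only standard facts about finite-dimensional diffusions, martingales, Wiener chaos and self-adjoint operators.

## 2. The generator

### Coordinates

For one $k$ from each pair $\pm k\in\mathbb Z^d\setminus\{0\}$, choose an orthonormal basis of vectors $a\in k^\perp$. The fields $\sqrt2a\cos(2\pi k\cdot z)$ and $\sqrt2a\sin(2\pi k\cdot z)$ form an orthonormal basis $(\phi_j)$ of $H$. Let $k_j$ be the wave vector of $\phi_j$, and write $a\odot b=(a\otimes b+b\otimes a)/2$.

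In the coordinates $x_j(t)=u^N_{t/4\pi^2}(\phi_j)$, equation (1) reads

$$
dx_j=\big(-|k_j|^2x_j+b_j(x)\big)dt+\sqrt2|k_j|\,dW_j,
$$

where

$$
b_j(x)=\sum_{l,m}c_{jlm}x_lx_m,\qquad c_{jlm}=\frac{\lambda_N}{4\pi^2}\int\nabla P_N\phi_j:(P_N\phi_l\odot P_N\phi_m).
$$

Only finitely many coefficients are nonzero. They satisfy

$$
c_{jlm}=c_{jml},\qquad c_{jlm}+c_{lmj}+c_{mjl}=0,\qquad c_{jlm}=0\ \text{ if two indices coincide}. \tag{4}
$$

The second identity is the polarisation of $\int\nabla v:(v\otimes v)=0$ for divergence-free $v$. For the third, $(\phi_l\cdot\nabla)\phi_l=0$ gives $c_{jll}=0$, and the first two identities give the remaining cases.

By (4), $x\cdot b(x)=0$ and $\operatorname{div}b=0$. The standard consequences are that the equation does not explode, $\mu$ is invariant, and the time reversal of the stationary solution solves the same equation with $-b$ in place of $b$ (see [GJ, JP]).

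A *polynomial* will mean a polynomial in finitely many $x_j$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mu)$, antilinear in the first argument. With $\partial_j^*=x_j-\partial_j$, the generator on polynomials is

$$
\mathcal L_N=-S+A,\qquad S=\sum_j|k_j|^2\partial_j^*\partial_j,\qquad A=\sum_{j,l,m} c_{jlm}(\partial_l^*+\partial_l)(\partial_m^*+\partial_m)\partial_j .
$$

In every nonzero term of $A$ the indices are distinct, so the factors commute. By (4), the terms without a star cancel. The terms with one star sum to $-\sum c_{lmj}\partial_l^*\partial_m\partial_j$. Hence

$$
A=A_+-A_+^*,\qquad A_+=\sum_{j,l,m} c_{jlm}\partial_l^*\partial_m^*\partial_j .
$$

On centred polynomials, put $T_N^+=S^{-1/2}A_+S^{-1/2}$, $T_N^-=(T_N^+)^*$ and $T_N=T_N^+-T_N^-$. Then $T_N$ is skew-symmetric and

$$
\mathcal L_N=-S^{1/2}(1-T_N)S^{1/2}.
$$

### Kernels

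We call the $n$-th complex Wiener chaos *level $n$*. Through the normalised multiple integral $I_n/\sqrt{n!}$, it is isometric to the $\ell^2$ space of kernels

$$
f(p_1,\dots,p_n)\in(p_1^\perp\otimes\dots\otimes p_n^\perp)_{\mathbb C},\qquad p_i\in\mathbb Z^d\setminus\{0\},
$$

that are symmetric under simultaneous permutation of momenta and tensor factors. Kernels are extended by zero when some $p_i=0$. The operator $S$ multiplies by $|\mathbf p|^2=\sum|p_i|^2$.

Let Sym denote the average over permutations. On level $n$, $\partial_j$ is $\sqrt n$ times contraction with $\phi_j$, and $\partial_j^*f=\sqrt{n+1}\operatorname{Sym}(\phi_j\otimes f)$. Let $\Pi_p$ be the orthogonal projection onto $p^\perp$, and set

$$
g_N=\frac{\lambda_N}{2\pi},\qquad V_N(p,q)a=\mathbf 1_{\{0<|p|,|q|,|p+q|\le N\}}\,(\Pi_p\otimes\Pi_q)\big((p+q)\odot a\big).
$$

Writing $c_{jlm}$ in Fourier variables gives, for $f$ of level $n$ and $h$ of level $n+1$,

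$$
\begin{aligned}
T_N^+f&=\mathrm i\,g_N\,n\sqrt{n+1}\ \operatorname{Sym}\left[\frac{V_N(p,q)f(p+q,\mathbf r)}{|(p,q,\mathbf r)|\,|(p+q,\mathbf r)|}\right],\\
T_N^-h&=-\mathrm i\,g_N\,n\sqrt{n+1}\ \operatorname{Sym}\left[\sum_{p+q=k}\frac{V_N(p,q)^*h(p,q,\mathbf r)}{|(p,q,\mathbf r)|\,|(k,\mathbf r)|}\right].
\end{aligned}\tag{5}
$$

Here $\mathbf r$ lists the $n-1$ *spectator* momenta, on whose tensor factors $V_N$ does not act. Both operators preserve total momentum, and $T_N^-$ vanishes on level one.

The next lemma is a graded sector bound with an optional restriction on momenta.

**Lemma 1.** *Insert an indicator $\theta(p,q,\mathbf r)$ in the first bracket of (5). The resulting operator on level $n$ has norm at most $\sqrt{3n\kappa}$, where*

$$
\kappa=g_N^2\sup_{k,\mathbf r}\sum_{\substack{p+q=k\\0<|p|,|q|\le N}}\frac{\theta}{\omega},\qquad \omega=|p|^2+|q|^2+\frac{|\mathbf r|^2}n .
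$$

*In particular, $T_N^+$ has norm at most $C_d\lambda\sqrt n$ on level $n$.*

*Proof.* Pairing with a symmetric kernel $h$ removes Sym. Since $|V_N(p,q)a|\le|k||a|$ for $k=p+q$, the pairing is bounded by

$$
g_Nn\sqrt{n+1}\sum_{0<|p|,|q|\le N}\ \sum_{\mathbf r}\ \frac{\sqrt\omega\,|h(p,q,\mathbf r)|}{|(p,q,\mathbf r)|}\cdot\frac{\theta\,|k|\,|f(k,\mathbf r)|}{\sqrt\omega\,|(k,\mathbf r)|}.
$$

By the symmetry of $h$ and $f$,

$$
\sum_{p,q,\mathbf r}\frac{\omega|h|^2}{|(p,q,\mathbf r)|^2}\le\frac3{n+1}\|h\|^2,\qquad \sum_{k,\mathbf r}\frac{|k|^2|f|^2}{|(k,\mathbf r)|^2}=\frac1n\|f\|^2 .
$$

Now apply Cauchy–Schwarz. The last claim follows from $g_N^2\sum_{0<|p|\le N}|p|^{-2}\le C_d\lambda^2$. ∎

## 3. Fast correctors imply convergence

Call a family $(w_N)$ of centred polynomials **fast** if its degrees are bounded and $w_N$ depends only on the $x_j$ with $|k_j|\ge K_N$, for some $K_N\to\infty$. For such a family,

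$$
\|S^{-1/2}w_N\|\le\|w_N\|/K_N. \tag{6}
$$

**Proposition 2.** *Let $\nu_j>0$. Suppose that for every $j$ and every $\varepsilon>0$ there is a fast family with*

$$
\limsup_{N\to\infty}\|(1-T_N)(x_j+w_N)-\nu_jx_j\|\le\varepsilon. \tag{7}
$$

*Then the process $\sum_jx_j(t)\phi_j$ converges in law in $C([0,\tau],H^{-\alpha})$, for all $\tau>0$ and $\alpha>d/2+1$. The limit has initial law $\mu$ and solves*

$$
dx_j=-\nu_j|k_j|^2x_j\,dt+\sqrt{2\nu_j}\,|k_j|\,dW_j ,
$$

*where the $W_j$ are independent Brownian motions, independent of $x(0)$.*

*Proof.* Since $T_N$ maps real polynomials to real polynomials, we may take $w_N$ real.

**Step 1: two standard bounds.** For a real polynomial $F$, let

$$
M^F_t=F(x(t))-F(x(0))-\int_0^t\mathcal L_NF(x(s))\,ds .
$$

These are martingales with brackets

$$
[M^F,M^{F'}]_t=2\int_0^t\Gamma(F,F')(x(s))\,ds,\qquad \Gamma(F,F')=\sum_j|k_j|^2\partial_jF\,\partial_jF' .
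$$

Note that $\mathbb E_\mu\Gamma(F,F')=\langle F,SF'\rangle$. Gaussian hypercontractivity states that $\|F\|_{L^4}\le3^{n/2}\|F\|$ in degree at most $n$. Applying it to the derivatives gives, in degree at most $n$,

$$
\|\Gamma(F,F')\|\le3^n\|S^{1/2}F\|\,\|S^{1/2}F'\|. \tag{8}
$$

Let $F$ be centred. Add the martingales of $S^{-1}F$ for the process and for its time reversal on $[0,t]$. The boundary terms and the terms containing $A$ cancel, leaving $2\int_0^tF(x(s))\,ds$. Hence

$$
\Big\|\int_0^tF(x(s))\,ds\Big\|_{L^2}\le\sqrt{2t}\,\|S^{-1/2}F\|. \tag{9}
$$

By (8) and the Burkholder–Davis–Gundy inequality, (9) also holds in $L^4$, with a constant depending on the degree.

**Step 2: tightness.** Lemma 1 gives $\|S^{-1/2}\mathcal L_Nx_j\|\le C|k_j|$. By the $L^4$ form of (9) and stationarity,

$$
\|x_j(t)-x_j(s)\|_{L^4}\le C|k_j|\,|t-s|^{1/2}, \tag{10}
$$

uniformly in $j$ and $N$. Minkowski's inequality gives $\mathbb E\|u^N_t-u^N_s\|_{H^{-\alpha}}^4\le C|t-s|^2$ for every $\alpha>d/2+1$. The initial law is fixed. Tightness therefore follows from Kolmogorov's criterion and the compact embeddings between these Sobolev spaces.

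**Step 3: approximate martingales.** Put $\gamma_j=\nu_j|k_j|^2$ and

$$
Y_j(t)=x_j(t)-x_j(0)+\gamma_j\int_0^tx_j(s)\,ds.
$$

Fix two indices $j,l$ and $\varepsilon\le1$. In this step, $O(\varepsilon)$ denotes a quantity whose size has $\limsup_N$ at most $C\varepsilon$. The constant $C$ does not depend on $\varepsilon$ or on the degree of the correctors.

With $w_N$ from (7), set $v_j=|k_j|S^{-1/2}w_N$ and $F_j=x_j+v_j$. Define $v_l$ and $F_l$ likewise. Skew-symmetry gives $\|f\|\le\|(1-T_N)f\|$, so $\limsup_N\|x_j+w_N\|\le\nu_j+1$. Using (6) and (7), we obtain

$$
\limsup_N\|S^{1/2}F_j\|\le C,\qquad\|v_j\|\to0,\qquad\|S^{-1/2}(\mathcal L_NF_j+\gamma_jx_j)\|=O(\varepsilon).
$$

It follows from (9) that

$$
\|M_t^{F_j}-Y_j(t)\|_{L^2}=O(\varepsilon).
$$

The same three bounds give

$$
\mathbb E_\mu\Gamma(F_j,F_l)=-\tfrac12\big(\langle F_j,\mathcal L_NF_l\rangle+\langle F_l,\mathcal L_NF_j\rangle\big)=\gamma_j\delta_{jl}+O(\varepsilon).
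$$

For large $N$, neither corrector depends on $x_j$ or $x_l$. Therefore

$$
\Gamma(F_j,F_l)=|k_j|^2\delta_{jl}+\Gamma(v_j,v_l).
$$

Thus *the centred part of $\Gamma(F_j,F_l)$ is itself fast*. For fixed $\varepsilon$, it is bounded in $L^2$ by (8). By (6) and (9), its time integral tends to zero in $L^2$. Hence

$$
\big\|[M^{F_j},M^{F_l}]_t-2\gamma_j\delta_{jl}t\big\|_{L^2}=O(\varepsilon).
$$

**Step 4: the limit.** Let $Z_t$ be either $Y_j(t)$ or $Y_j(t)Y_l(t)-2\gamma_j\delta_{jl}t$. By Step 3, $Z$ is within $O(\varepsilon)$ of a martingale in $L^1$ at each time. Since $Z$ does not depend on $\varepsilon$,

$$
\mathbb E[(Z_t-Z_s)\Phi]\to0
$$

for $s<t$ and every bounded continuous function $\Phi$ of the path up to time $s$.

The variable $Z_t$ is a continuous function of the path, and it is bounded in $L^2$ by (10). So $Z$ is a martingale under every limit law. By Lévy's characterisation, the processes $Y_j/\sqrt{2\gamma_j}$ are independent Brownian motions, independent of $x(0)$. This identifies the limit. ∎

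For a unit vector $a\perp k$, let $X_{k,a}=u(ae^{2\pi\mathrm ik\cdot z})$. This is the unit vector of level one with kernel $a\mathbf 1_{\{p=k\}}$. Each $x_j$ is $\sqrt2$ times the real or imaginary part of some $X_{k,a}$. To prove convergence to (2), it is therefore enough to find, for each $X=X_{k,a}$ and $\varepsilon>0$, a fast family with

$$
\limsup_{N\to\infty}\|(1-T_N)(X+w_N)-(1+D)X\|\le\varepsilon. \tag{11}
$$

## 4. Dimension two

Put $\nu=\sqrt{1+\lambda^2/(8\pi)}$ and

$$
\nu_N(r)=\Big(1+\frac\pi2g_N^2\log_+\frac Nr\Big)^{1/2}.
$$

For $r\ge1$ we have $1\le\nu_N(r)\le\nu$, and $\nu_N(r)\to\nu$ for fixed $r$. Moreover,

$$
-r\nu_N'(r)=\frac{\pi g_N^2}{4\nu_N(r)}\quad(r<N),\qquad \nu_N(r)=1\quad(r\ge N). \tag{12}
$$

Let $G$ be multiplication by $\nu_N(|\mathbf p|)$ on kernels. In (5), abbreviate

$$
k=p+q,\qquad\rho=|(k,\mathbf r)|,\qquad\rho'=|(p,q,\mathbf r)|.
$$

Set $\ell=\log N$. Let $B$ be the operator $T_N^+$ with the indicator of $\{|p|,|q|>\ell\rho\}$ inserted.

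The omitted part is negligible. Indeed, $\omega\ge\max(|p|^2,|q|^2,\rho^2/2n)$, so Lemma 1 applies to $T_N^+-B$ with

$$
\kappa\le2g_N^2\sup_{\rho\ge1}\sum_{0<|p|\le\ell\rho}\min\big(|p|^{-2},2n\rho^{-2}\big)\le Cg_N^2(n+\log\ell)\to0 .
$$

Thus

$$
T_N-(B-B^*)\to0\quad\text{in operator norm on each fixed level.} \tag{13}
$$

**Lemma 3.** *We have $B^*G^{-1}B=G-1+E$, where $E$ is a multiplication operator and $\|E\|\to0$ as $N\to\infty$.*

*Proof.* For $f$ of level $n$, the symmetrisation in $Bf$ is an average over the $\binom{n+1}2$ positions of the pair $p,q$. These terms have disjoint supports, because $p$ and $q$ must be strictly longer than every other momentum. So $\langle Bf,G^{-1}Bf\rangle$ has no cross terms.

Since $k^\perp$ is spanned by a single unit vector $a_k$, we get

$$
\langle Bf,G^{-1}Bf\rangle=n\sum_{k,\mathbf r}\frac{|k|^2}{\rho^2}\,m_N(k,\mathbf r)\,|f(k,\mathbf r)|^2,
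$$

where

$$
m_N(k,\mathbf r)=g_N^2\sum_{\substack{p+q=k\\|p|,|q|>\ell\rho}}\frac{2\,|V_N(p,q)a_k|^2}{|k|^2\rho'^2\,\nu_N(\rho')}.
$$

Symmetrise over the choice of $k$ among the $n$ momenta. The weights $|k|^2/\rho^2$ sum to one, so $B^*G^{-1}B$ is multiplication by a convex combination of values of $m_N$ with the same $\rho$. It remains to show that $m_N=\nu_N(\rho)-1+o(1)$, uniformly in $n$, $k$ and $\mathbf r$.

By (12), $|\nu_N(\rho)-\nu_N(\ell\rho)|\le g_N^2\log\ell\to0$. We may therefore prove this with $\nu_N(\ell\rho)$ in place of $\nu_N(\rho)$. If $\ell\rho\ge N$, then $m_N=0=\nu_N(\ell\rho)-1$.

Suppose $\ell\rho<N$. In the sum we have $|k|,|\mathbf r|\le|p|/\ell$, so

$$
\Pi_q=\Pi_p+O(\ell^{-1}),\qquad \rho'^2=2|p|^2\big(1+O(\ell^{-1})\big),\qquad\nu_N(\rho')=\nu_N(|p|)+O(g_N^2).
$$

Let $\vartheta$ be the angle between $p$ and $k$. Then $|(\Pi_p\otimes\Pi_p)(k\odot a_k)|^2=|k|^2\sin^2\vartheta\cos^2\vartheta$. For $|p|,|q|\le N$, the summand therefore equals

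$$
\Phi(p)+o(1)|p|^{-2},\qquad \Phi(p)=\frac{\sin^2\vartheta\cos^2\vartheta}{|p|^2\nu_N(|p|)}.
$$

We make three replacements, each of which changes $m_N$ by $o(1)$ uniformly.

- Drop the error $o(1)|p|^{-2}$, using $g_N^2\sum_{0<|p|\le N}|p|^{-2}\le C$.
- Drop the constraints on $q$. They matter only when $\ell\rho<|p|\le2\ell\rho$ or $N/2\le|p|\le N$. On these annuli $\sum|p|^{-2}=O(1)$, so the cost is $O(g_N^2)$.
- Replace the sum of $\Phi$ by its integral. Since $|\Phi|\le|p|^{-2}$ and $|\nabla\Phi|\le C|p|^{-3}$, the cost is again $O(g_N^2)$.

Using $\int_0^{2\pi}\sin^2\vartheta\cos^2\vartheta\,d\vartheta=\pi/4$ and (12), we conclude that

$$
m_N=\frac{\pi g_N^2}4\int_{\ell\rho}^N\frac{dr}{r\,\nu_N(r)}+o(1)=\nu_N(\ell\rho)-1+o(1).\qquad∎
$$

**Proof of the theorem for $d=2$.** Define

$$
\psi_1=X,\qquad \psi_{n+1}=G^{-1}B\psi_n.
$$

For $n\ge2$, the polynomial $\psi_n$ has level $n$ and involves only momenta longer than $\ell$. Hence $w_N=\psi_2+\dots+\psi_n$ is fast for fixed $n$.

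Once $\|E\|\le1/2$, we have $G-1+E\le\eta G$, where $\eta=1-1/(2\nu)<1$. Lemma 3 gives

$$
\langle\psi_{n+1},G\psi_{n+1}\rangle=\langle\psi_n,(G-1+E)\psi_n\rangle\le\eta\,\langle\psi_n,G\psi_n\rangle.
$$

Thus $\|\psi_n\|^2\le\nu\eta^{n-1}$.

We have $B\psi_n=G\psi_{n+1}$, $B^*\psi_{n+1}=(G-1+E)\psi_n$ and $B^*\psi_1=0$. The following sum therefore telescopes:

$$
(1-B+B^*)(\psi_1+\dots+\psi_n)=GX-(G-1)\psi_n-G\psi_{n+1}+E(\psi_1+\dots+\psi_{n-1}).
$$

Since $GX\to\nu X$, (13) yields

$$
\limsup_{N\to\infty}\|(1-T_N)(X+w_N)-\nu X\|\le2\nu^{3/2}\eta^{(n-1)/2}.
$$

Taking $n$ large proves (11) with $1+D=\nu$. ∎

## 5. Dimension three and higher

### 5.1 The cell problem

For $n\ge2$, let

$$
\Sigma_n=\{\mathbf y\in(\mathbb R^d)^n:y_1+\dots+y_n=0\},
$$

with the permutation-invariant measure $dy_1\cdots dy_{n-1}$. Let $\mathcal H_n$ be the space of symmetric $L^2$ kernels on $\Sigma_n$ with values in $(y_1^\perp\otimes\dots\otimes y_n^\perp)_{\mathbb C}$. Put $\mathcal H=\bigoplus_{n\ge2}\mathcal H_n$.

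Define $T^\pm$ by (5), replacing $V_N$ by $V_1$, $g_N$ by $1/(2\pi)$, and the sum over $p$ by an integral. Set $T^-=0$ on $\mathcal H_2$, and let $T=T^+-T^-$. This operator depends only on $d$.

Since $d\ge3$, we have $\int_{|p|\le1}|p|^{-2}dp<\infty$. The proof of Lemma 1, with integrals in place of sums, gives

$$
\|T^+\|_{\mathcal H_n\to\mathcal H_{n+1}}=\|T^-\|_{\mathcal H_{n+1}\to\mathcal H_n}\le C_d\sqrt n. \tag{14}
$$

A *test kernel* of level $n\ge2$ is a continuous, compactly supported, symmetric kernel on $(\mathbb R^d\setminus\{0\})^n$, with values as above. Let $\mathcal C$ be the space of finite sums of test kernels. Their restrictions to the sets $\Sigma_n$ are dense in $\mathcal H$: approximate by continuous compactly supported functions, then apply $\bigotimes_i\Pi_{y_i}$ and Sym.

**Lemma 4.** *The spaces $(1\pm\lambda T)\mathcal C$ are dense in $\mathcal H$. Hence the closure of $T$, still denoted by $T$, is skew-adjoint, and $\|(1-\lambda T)^{-1}\|\le1$.*

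*Proof.* Suppose $h=(h_n)$ is orthogonal to $(1\pm\lambda T)\mathcal C$. By (14) and density, it is also orthogonal to $(1\pm\lambda T)h_{\le n}$, where $h_{\le n}=h_2+\dots+h_n$. Taking real parts and using skew-symmetry gives

$$
\|h_{\le n}\|^2\le\lambda|\langle h_{n+1},T^+h_n\rangle|\le C\lambda\sqrt n\,\|h_{n+1}\|\,\|h_n\|.
$$

Since $\sum\|h_{n+1}\|\|h_n\|<\infty$ and $\sum n^{-1/2}=\infty$, the right side tends to zero along a subsequence. So $h=0$. ∎

### 5.2 The coefficient and its expansion

For orthonormal $e,a\in\mathbb R^d$, define $\beta_{e,a}\in\mathcal H_2$ by

$$
\beta_{e,a}(y,-y)=\frac{\mathrm i}{2\pi}\,\frac{\mathbf 1_{\{|y|\le1\}}}{|y|}\,(\Pi_y\otimes\Pi_y)(e\odot a).
$$

This is a nonzero vector, linear in $a$. Consider the bilinear form on $e^\perp$ given by

$$
Q_e(a',a)=\lambda^2\big\langle\beta_{e,a'},(1-\lambda T)^{-1}\beta_{e,a}\big\rangle .
$$

Each $O\in O(d)$ acts unitarily on $\mathcal H$ by $w\mapsto O^{\otimes n}w(O^{-1}y_1,\dots,O^{-1}y_n)$. This action commutes with $T$ and sends $\beta_{e,a}$ to $\beta_{Oe,Oa}$. Hence $D:=Q_e(a,a)$ is the same for all orthonormal pairs $(e,a)$.

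If $a'$ is orthogonal to both $e$ and $a$, the reflection sending $a'$ to $-a'$ shows that $Q_e(a',a)=0$. Therefore

$$
Q_e(a',a)=D\,a'\cdot a .
$$

Write $\beta=\beta_{e,a}$, and let $\sigma$ be the spectral measure of $-\mathrm iT$ at $\beta$. The unitary operator equal to $(-1)^n$ on $\mathcal H_n$ fixes $\beta$ and conjugates $T$ to $-T$. So $\sigma$ is even, and

$$
D=\int\frac{\lambda^2}{1-\mathrm i\lambda s}\,\sigma(ds)=\int\frac{\lambda^2}{1+\lambda^2s^2}\,\sigma(ds)>0 .
$$

This is (3). The finite geometric series gives $D=\sum_{l\le m}f_l\lambda^{2l}+R_m$, with

$$
f_l=(-1)^{l-1}\|T^{l-1}\beta\|^2,\qquad R_m=(-1)^m\lambda^{2m+2}\int\frac{s^{2m}}{1+\lambda^2s^2}\,\sigma(ds). \tag{15}
$$

The operator $T$ raises the level by at most one, so (14) gives $\|T^{l-1}\beta\|^2\le l!\,C^l$. Also $|R_m|\le\lambda^{2m+2}|f_{m+1}|$. These are the bounds in (b).

### 5.3 Sampling on the lattice

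Fix $k\in\mathbb Z^d\setminus\{0\}$ and put $e=k/|k|$. All lattice kernels in this subsection and the next have total momentum $k$.

For $\mathbf y\in\Sigma_n$, define the lattice point $\mathbf p^N(\mathbf y)$ by

$$
p^N_i=\lfloor Ny_i\rfloor\quad(i<n),\qquad p^N_n=k-\sum_{i<n}p^N_i,
$$

where integer parts are taken coordinatewise. Then $\mathbf p^N(\mathbf y)/N\to\mathbf y$ uniformly. The map

$$
(J_Nh)(\mathbf y)=N^{d(n-1)/2}\,h(\mathbf p^N(\mathbf y))
$$

is an isometry from lattice kernels of level $n$ into $L^2(\Sigma_n;(\mathbb C^d)^{\otimes n})$.

For vectors in a fixed finite set of levels, write $h_N\rightsquigarrow h$ if $J_Nh_N\to h$ in $L^2$ on each level. Norms and inner products then converge.

For a test kernel $w$ of level $n$, define its sample by

$$
w_N(\mathbf p)=N^{-d(n-1)/2}\,w(\mathbf p/N)\,\mathbf 1_{\{\sum p_i=k\}},
$$

and extend this linearly to $\mathcal C$. There is $\delta>0$ such that all $|y_i|\ge\delta$ on the support of $w$. Hence $(w_N)$ is fast, with $K_N=\delta N$.

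Let $\widetilde T_N$ denote $T_N$ followed by deletion of level one.

**Lemma 5.** *For every $w\in\mathcal C$ and every unit vector $a\perp k$,*

$$
w_N\rightsquigarrow w,\qquad\widetilde T_Nw_N\rightsquigarrow\lambda Tw,\qquad T_NX_{k,a}\rightsquigarrow\lambda\beta_{e,a}.
$$

*Proof.* We may assume that $w$ has a single level $n$. The first claim follows from continuity and compact support.

For the second claim, we must treat $T^+$ for $n\ge2$ and $T^-$ for $n\ge3$. In both cases (5) contains at least one spectator. It is an argument of $w$, so it has length at least $\delta$, and both factors in the denominator are at least $\delta$.

Consequently, the fractions in (5), formed with $V_1$ and $w$, are bounded and compactly supported functions of $(p,q,\mathbf r)$. They are continuous except where one of $|p|$, $|q|$, $|p+q|$ equals $0$ or $1$. Because there is a spectator, this exceptional set is null in the hyperplane of total momentum zero.

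Now use $V_N(Np,Nq)=NV_1(p,q)$ and $g_N/N=\lambda N^{-d/2}/(2\pi)$. They give the exact identity

$$
J_NT_N^+w_N(\mathbf y)=\lambda\,(T^+w)\big(\mathbf p^N(\mathbf y)/N\big),
$$

where $T^+w$ is defined off the hyperplane by the same formula. The same identity holds for $T^-$, except that the integration variable $p$ is replaced in the integrand by $\lfloor Np\rfloor/N$. In both cases, bounded convergence gives the claim.

Finally, with $(p,q)=\mathbf p^N(y,-y)$,

$$
J_NT_NX_{k,a}(y,-y)=\frac{\mathrm i\lambda}{2\pi}\,\frac{\sqrt2\,N}{|(p,q)|}\,\frac{V_N(p,q)a}{|k|}.
$$

This converges almost everywhere to $\lambda\beta_{e,a}$. It is supported in a fixed ball. It is also bounded by $C/|y|$, because $p=\lfloor Ny\rfloor\ne0$ implies $N|y|\le(1+\sqrt d)|p|$. Since $d\ge3$, dominated convergence applies in $L^2$. ∎

**Proof of convergence for $d\ge3$.** Let $X=X_{k,a}$. By Lemma 4, choose $w\in\mathcal C$ with

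$$
\|(1-\lambda T)w-\lambda\beta_{e,a}\|\le\varepsilon,\qquad\text{and hence}\qquad\|w-\lambda(1-\lambda T)^{-1}\beta_{e,a}\|\le\varepsilon. \tag{16}
$$

By Lemma 5, the part of $(1-T_N)(X+w_N)$ in levels at least two satisfies

$$
(1-\widetilde T_N)w_N-T_NX\rightsquigarrow(1-\lambda T)w-\lambda\beta_{e,a}.
$$

Its limiting norm is at most $\varepsilon$.

The part in level one has momentum $k$, so it is a combination of the $d-1$ vectors $X_{k,a'}$. By skew-symmetry, its coefficient along $X_{k,a'}$ is

$$
a'\cdot a+\langle T_NX_{k,a'},w_N\rangle\ \longrightarrow\ a'\cdot a+\lambda\langle\beta_{e,a'},w\rangle .
$$

By (16), this limit is within $\lambda\|\beta\|\varepsilon$ of

$$
a'\cdot a+Q_e(a',a)=(1+D)\,a'\cdot a.
$$

Thus (11) holds with $C\varepsilon$ in place of $\varepsilon$, where $C$ depends only on $d$ and $\lambda$. Proposition 2 gives the convergence. ∎

### 5.4 The lattice form of the coefficients

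In [KRYZ], $f_l$ and $R_m$ are written as double limits. We check that those limits agree with (15). This is not needed for the convergence or for the bounds.

Let $T_{N,n}$ and $T_{(n)}$ be the compressions of $T_N$ and $T$ to levels $2,\dots,n$. Put $z_m=T_{N,n}^mT_NX_{k,a}$. In our notation, the formulas of [KRYZ] are

$$
\begin{aligned}
f_l\lambda^{2l}&=(-1)^{l-1}\lim_{n\to\infty}\lim_{N\to\infty}\|z_{l-1}\|^2,\\
R_m&=(-1)^m\lim_{n\to\infty}\lim_{N\to\infty}\langle z_m,(1-T_{N,n})^{-1}z_m\rangle .
\end{aligned}\tag{17}
$$

For fixed $n$, the operators $T_{N,n}$ are uniformly bounded by Lemma 1, and the operators $(1-T_{N,n})^{-1}$ are contractions. If $h_N\rightsquigarrow h\in\mathcal H$ in levels $2,\dots,n$, it follows that

$$
T_{N,n}h_N\rightsquigarrow\lambda T_{(n)}h,\qquad(1-T_{N,n})^{-1}h_N\rightsquigarrow(1-\lambda T_{(n)})^{-1}h .
$$

Indeed, approximate $h$ by $w$ in the first case and by $(1-\lambda T_{(n)})w$ in the second, with $w\in\mathcal C$, and apply Lemma 5.

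For $n\ge m+2$, we obtain $z_m\rightsquigarrow\lambda^{m+1}T^m\beta$. As $n\to\infty$, the contractions $(1-\lambda T_{(n)})^{-1}$ converge strongly to $(1-\lambda T)^{-1}$, since they eventually agree with it on each vector of the dense space $(1-\lambda T)\mathcal C$. Because $\sigma$ is even, the limits in (17) equal the expressions given by (15). This completes the proof of the theorem. ∎

## 6. The cubic cutoff

**Proposition 6.** *Let $d\ge3$, and let $P_N$ project onto the modes with $|k|_\infty\le N$. Then $u^N$ converges to a stationary Ornstein–Uhlenbeck process. Its viscosity on $k^\perp$ is the matrix $1+Q_{k/|k|}$, where $Q$ is defined with the cube in place of the ball. For all sufficiently small $\lambda>0$, this limit is not of the form (2).*

*Proof.* Apart from the $O(d)$ symmetry in Section 5.2, we used only that the cutoff set is a bounded symmetric neighbourhood of the origin with null boundary.

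The operator $(-1)^n$ from Section 5.2 gives

$$
Q_e(a',a)=\lambda^2\langle\beta_{e,a'},(1-\lambda^2T^2)^{-1}\beta_{e,a}\rangle.
$$

Since $\mathrm iT$ and $\mathrm i\beta_{e,a}$ have real kernels, this form is real, symmetric and nonnegative. Choose the basis of each $k^\perp$ to diagonalise it. Section 5.3 then proves (7) with $\nu_j=1+Q_e(a,a)$, and Proposition 2 gives the convergence.

We have $Q_e(a,a)=\lambda^2\|\beta_{e,a}\|^2+O(\lambda^4)$. It therefore suffices to find two pairs $(e,a)$, with $e$ a lattice direction, for which $\|\beta_{e,a}\|$ differs. Let $e_1,e_2$ be the first two coordinate vectors. Let $\beta^{(1)}$ and $\beta^{(2)}$ correspond to the pairs

$$
(e_1,e_2)\qquad\text{and}\qquad\Big(\frac{e_1+e_2}{\sqrt2},\frac{e_1-e_2}{\sqrt2}\Big).
$$

For the symmetric matrix $M=e\odot a$ and $\hat y=y/|y|$,

$$
|(\Pi_y\otimes\Pi_y)M|^2=\operatorname{tr}M^2-2\,\hat y\cdot M^2\hat y+(\hat y\cdot M\hat y)^2 .
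$$

Both pairs have the same $M^2$. Write the first two coordinates of $y$ as $(r\cos\varphi,r\sin\varphi)$. Then

$$
\|\beta^{(1)}\|^2-\|\beta^{(2)}\|^2=-\frac1{16\pi^2}\int_{[-1,1]^d}\frac{r^4\cos4\varphi}{|y|^6}\,dy .
$$

Fix $r$ and the remaining $d-2$ coordinates. For $r\le1$, the angular integral vanishes. For $1<r<\sqrt2$, the angle ranges over four arcs centred on the diagonals, each of half-width $\zeta\in(0,\pi/4)$. The integral of $\cos4\varphi$ over these arcs is $-2\sin4\zeta<0$. Hence $\|\beta^{(1)}\|>\|\beta^{(2)}\|$. ∎
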